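\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fX{\mathfrak{X}}

\begin{document}

\title[Integral Hodge classes on quadric surface bundles]{Integral Hodge classes on quadric surface bundles via the Lefschetz $(1,1)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that integral Hodge classes of degree four are algebraic on a smooth fourfold which is a quadric surface bundle over a surface. The Lefschetz $(1,1)$ theorem, applied to the variety of lines in the fibers, reduces the problem to classes supported over a curve, and these are algebraic by Tsen's theorem. This proves the theorem of Li and Tian without their conditions on monodromy and singular fibers. Neither Abel--Jacobi maps nor unramified cohomology are used.
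\end{abstract}
\maketitle

\section{Introduction}

For a smooth projective variety $X$ over $\CC$, write $Hdg^{2k}_\ZZ(X)\subset H^{2k}(X,\ZZ)$ for the classes whose complexification has type $(k,k)$, torsion classes included, and put
$$Z^{2k}(X):=Hdg^{2k}_\ZZ(X)/\langle\text{classes of subvarieties of codimension }k\rangle .$$
The Lefschetz $(1,1)$ theorem says that $Z^2(X)=0$. The group $Z^4(X)$ is finite for a uniruled fourfold (see \cite{BS83}), and one would like to know when it vanishes.

For fourfolds fibered in quadrics over a surface, the vanishing is due to Colliot-Th\'el\`ene and Voisin \cite[Corollaire 8.2]{CV12}; see also \cite[Corollaire 3.1]{CT12}. They compare $Z^4(X)$ with the third unramified cohomology group, and then apply K-theoretic results on the unramified cohomology of quadrics (see \cite{KRS98}). Schreieder \cite[\S3]{Sc23} has since simplified the first of these two steps. Li and Tian \cite{LT16} gave a geometric proof for certain one-parameter families of quadric bundles over a curve. They study Abel--Jacobi maps on spaces of sections and bisections in order to apply a criterion of Voisin \cite{Vo13}, which rests on normal functions. We give a direct proof of the following statement.

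\begin{theorem}\label{main}
Let $E$ be a vector bundle of rank four on a smooth projective surface $S$. Let $X\subset\PP(E)$ be a smooth hypersurface whose general fiber over $S$ is a quadric surface. Then $Z^4(X)=0$.
\end{theorem}

The case $S=B\times T$ contains the main theorem of Li and Tian \cite[Theorem 1.2]{LT16}.

\begin{corollary}\label{LT}
Let $B$ and $T$ be smooth projective curves and let $\PP(V)\to B$ be a $\PP^3$-bundle. Let $\fX\subset\PP(V)\times T$ be a family of quadric surface bundles over $B$, parametrized by $T$, with smooth total space. Then $Z^4(\fX)=0$.
\end{corollary}

\begin{remark}
In \cite{LT16} the family $\pi:\fX\to T$ is also assumed to be \emph{good}; in particular $R^4\pi_*\ZZ$ is trivial and each $\fX_t$ has at most one node. For general $t$, the singular fibers of $\fX_t\to B$ are assumed to be cones. We need none of these conditions. The results of \cite{LT16} on Abel--Jacobi maps are neither used nor reproved here.
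\end{remark}

\begin{remark}
Two ingredients have close antecedents. Hassett, Pirutka and Tschinkel \cite[\S3]{HPT18} apply the Lefschetz $(1,1)$ theorem to the variety of lines to show that a Hodge class of odd degree on the fibers forces a rational section. Lemma \ref{conics}(2) and Steps 1 and 2 of \S\ref{sec:proof} are their argument; see also \cite[Lemma 2.2]{Vo15}. Lemma \ref{injective} is an easy analogue, over an affine base, of Laszlo's comparison between the cohomology of a quadric bundle over $\PP^2$ and that of its discriminant cover \cite[Th.~II.3.1]{La89}. The point of this note is that, because of Proposition \ref{criterion}, the comparison over an arbitrarily small open set suffices to make every Hodge class algebraic.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:criterion} gives a criterion for a class to be algebraic. Section \ref{sec:lines} contains two lemmas on lines in smooth quadrics. In Section \ref{sec:proof} we verify the criterion and obtain Theorem \ref{main}. The appendix, which is not needed for the results above, extends the argument to all quadric fibrations over surfaces.

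\section{Classes supported over a curve}\label{sec:criterion}

\subsection{Notation and conventions}
Homology and cohomology are taken in the classical topology, with integer coefficients unless others are shown. Open subsets are Zariski open unless we say otherwise. We write $f:X\to S$ for the projection and $X_U=f^{-1}(U)$ for $U\subset S$.

Let $Y'\subset Y$ be projective algebraic sets such that $Y\setminus Y'$ is smooth of pure dimension $n$. By Lefschetz duality, the homology sequence of the pair reads
\begin{equation}\label{pair}
H^{2n-5}(Y\setminus Y')\xrightarrow{\ \partial\ } H_4(Y')\longrightarrow H_4(Y)\longrightarrow H^{2n-4}(Y\setminus Y').
\end{equation}
If $\dim Y'\le2$, then $H_4(Y')$ is generated by the classes of the two-dimensional components of $Y'$. For both facts, see \cite[\S19.1]{Fu98}.

\subsection{A criterion for algebraicity}
We use Tsen's theorem in the following form: over the function field of a complex curve, every quadratic form in at least three variables has a nontrivial zero.

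\begin{proposition}\label{criterion}
Let $X$ be as in Theorem \ref{main}. If $\alpha\in H^4(X)$ vanishes on $X_U$ for some nonempty open set $U\subset S$, then $\alpha$ is algebraic.
\end{proposition}

\begin{proof}
The equation of $X$ does not vanish identically on any fiber of $\PP(E)\to S$. Otherwise its two partial derivatives along $S$ would have a common zero in that $\PP^3$, which would be a singular point of $X$.

Shrinking $U$, we may assume that $D=S\setminus U$ is a curve. Let $Y=f^{-1}(D)$, with its reduced structure. By \eqref{pair} for the pair $(X,Y)$, the class $\alpha\in H^4(X)=H_4(X)$ comes from $H_4(Y)$. We show that $H_4(Y)$ is generated by classes of surfaces.

Let $k$ be the function field of a component of $D$, and consider the fiber of $f$ over $\operatorname{Spec}k$. If its quadratic form has rank at least three, it splits off a hyperbolic plane by Tsen's theorem. If the rank is one or two, we diagonalize it. In suitable coordinates the equation is then, respectively,
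$$x_0x_1=h(x_2,x_3)\ \text{ with }h\ne0,\qquad\text{or}\qquad x_1^2=ax_0^2\ \text{ with }a\in k.$$
In both cases the plane $x_0=0$ cuts out a curve. The complement of this curve, with its reduced structure, is an affine plane over a finite \'etale $k$-algebra, namely $k$ or $(k[t]/(t^2-a))_{\rm red}$.

This description spreads out over a smooth affine dense open subset of $D$, and the finitely many remaining fibers are surfaces. So there is a closed set $Y'\subset Y$ of dimension at most two with
$$Y\setminus Y'\cong C\times\A^2,$$
where $C$ is a smooth affine curve, possibly disconnected. Since $H^2(C\times\A^2)=H^2(C)=0$, the map $H_4(Y')\to H_4(Y)$ is onto by \eqref{pair}.
\end{proof}

\section{Lines on quadric surface bundles}\label{sec:lines}

Put $K=\CC(S)$. The generic fiber of $f$ is a quadric surface $Q\subset\PP^3_K$, which is smooth because $X$ is. In this section and in Proposition \ref{generic}, $f:X\to S$ may be any morphism of smooth projective varieties with such a generic fiber, $S$ being a surface.

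\subsection{The incidence correspondence}
Let $U\subset S$ be a nonempty affine open set over which $f$ is a smooth family of quadrics in $\PP^3$. Let $g:F_U\to U$ be the Fano scheme of lines in the fibers, and let $I_U$ be the universal line, with its projections
$$X_U\xleftarrow{\ p\ }I_U\xrightarrow{\ q\ }F_U .$$
Locally on $U$ in the classical topology, the equation of $X_U$ can be written as $x_0x_1=x_2x_3$. So this diagram is locally trivial over $U$, with fibers
$$X_s=\PP^1\times\PP^1,\qquad I_s=X_s\sqcup X_s,\qquad F_s=\PP^1\sqcup\PP^1 .$$
Here $p$ is the identity on each copy of $X_s$, and $q={\rm pr}_1\sqcup{\rm pr}_2$. Define
$$\Phi=q_*p^*:H^4(X_U)\longrightarrow H^2(F_U).$$
On a fiber, $q_*p^*$ is the map $({\rm pr}_{1*},{\rm pr}_{2*})$. Hence:
\begin{enumerate}
\item[(a)] $H^4(X_s)=\ZZ\to H^2(F_s)=\ZZ^2$ sends $d$ to $(d,d)$;
\item[(b)] $H^2(X_s)=\ZZ^2\to H^0(F_s)=\ZZ^2$ is an isomorphism.
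\end{enumerate}

\begin{lemma}\label{injective}
The map $\Phi$ is injective.
\end{lemma}

\begin{proof}
Pullback by $p$ and integration along the $\PP^1$-bundle $q$ give a morphism in the derived category of sheaves on $U$,
$$Rf_*\ZZ\longrightarrow R(fp)_*\ZZ=Rg_*Rq_*\ZZ\longrightarrow Rg_*\ZZ[-2].$$
It induces $\Phi$, which is therefore compatible with the Leray spectral sequences of $f$ and $g$.

Write $H^4(X_U)_0$ and $H^2(F_U)_0$ for the subgroups of classes vanishing on the fibers over $U$. By (a), the kernel of $\Phi$ lies in $H^4(X_U)_0$. The fibers of $f$ and $g$ have no odd cohomology, and $H^4(U)=0$ because $U$ is a connected noncompact real four-manifold. So the spectral sequences give a commutative square with injective horizontal arrows:
$$\begin{array}{ccc}
H^4(X_U)_0&\hookrightarrow&H^2(U,R^2f_*\ZZ)\\[2pt]
{\scriptstyle\Phi}\big\downarrow&&\big\downarrow\\[2pt]
H^2(F_U)_0&\hookrightarrow&H^2(U,g_*\ZZ).
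\end{array}$$
By (b), the map $R^2f_*\ZZ\to g_*\ZZ$ is an isomorphism of local systems. Thus the right vertical arrow is bijective, and the left one is injective.
\end{proof}

\subsection{Lines on the generic fiber}
Let $F_K$ be the generic fiber of $g$. Over $\overline K$ it is a disjoint union of two projective lines, one for each ruling of $Q$.

\begin{lemma}\label{conics}
Let $L$ be a line bundle on $F_K$ with the same degree $d$ on both geometric components.
\begin{enumerate}
\item If $d=0$, then $L$ is trivial.
\item For any $d$, the quadric $Q$ has a zero-cycle of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $d\ge0$. Since $H^0(F_K,L)\otimes_K\overline K=H^0(F_{\overline K},L)$, the sections vanishing identically on a given geometric component form a proper subspace of $H^0(F_K,L)$. Choose a section $\sigma$ outside these two subspaces. If $d=0$, then $\sigma$ has no zeros, which proves (1). If $d=1$, the zeros of $\sigma$ form a Galois-stable pair of lines, one in each ruling. Their intersection is a $K$-point of $Q$.

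For any odd $d$, twisting $L$ by a power of the canonical bundle of $F_K$ reduces to $d=1$, so $Q$ has a $K$-point and (2) follows. For even $d$, take a multiple of the intersection of $Q$ with a general line in $\PP^3_K$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proposition}\label{generic}
For every $\alpha\in Hdg^4_\ZZ(X)$, there are a codimension two cycle $z$ on $X$ and a nonempty open set $U\subset S$ such that $\alpha-[z]$ vanishes on $X_U$.
\end{proposition}

\begin{proof}
Start with $U$ as in \S\ref{sec:lines}, and let $d$ be the degree of $\alpha$ on the fibers over $U$.

\smallskip
\noindent{\bf Step 1.} By resolution of singularities, there are smooth projective compactifications $F\supset F_U$ and $I\supset I_U$, possibly disconnected, such that $p$ and $q$ extend to morphisms $\bar p:I\to X$ and $\bar q:I\to F$. As $q$ is proper and $I_U$ is dense in $I$, we have $\bar q^{\,-1}(F_U)=I_U$. So $\Phi(\alpha|_{X_U})$ is the restriction of the integral Hodge class $\bar q_*\bar p^*\alpha\in H^2(F)$. By the Lefschetz $(1,1)$ theorem,
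$$\Phi(\alpha|_{X_U})=c_1(L)$$
for an algebraic line bundle $L$ on $F_U$. By (a), $L$ has degree $d$ on both components of every $F_s$, and hence on both geometric components of $F_K$.

\smallskip
\noindent{\bf Step 2.} By Lemma \ref{conics}(2), $Q$ has a zero-cycle of degree $d$. Let $z$ be its closure in $X$. Then $\alpha'=\alpha-[z]$ is an integral Hodge class of degree zero on the fibers.

\smallskip
\noindent{\bf Step 3.} Apply Step 1 to $\alpha'$. The resulting line bundle is trivial on $F_K$ by Lemma \ref{conics}(1), so it is trivial on $F_U$ after we replace $U$ by a smaller affine open set. The map $\Phi$ commutes with this restriction. Thus $\Phi(\alpha'|_{X_U})=0$, and $\alpha'|_{X_U}=0$ by Lemma \ref{injective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{LT}]
Given $\alpha\in Hdg^4_\ZZ(X)$, take $z$ as in Proposition \ref{generic}. The class $\alpha-[z]$ is algebraic by Proposition \ref{criterion}, so $\alpha$ is algebraic. For the corollary, take $S=B\times T$ and let $E$ be the pullback of $V$.
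\end{proof}

\appendix
\section{Arbitrary quadric fibrations}

The embedding $X\subset\PP(E)$ was used only in Proposition \ref{criterion}. With some more Hodge theory it can be dropped, and we recover the integral Hodge conjecture in the generality of \cite[Corollaire 8.2]{CV12}. The treatment of torsion classes on a divisor at the end of the proof is the one used in \cite[\S3]{Sc23}.

\begin{theorem}[Colliot-Th\'el\`ene--Voisin]
Let $f:X\to S$ be a morphism of smooth projective varieties, with $S$ a surface, whose generic fiber $Q$ is a smooth quadric of dimension $n\ge1$. Then $Z^4(X)=0$.
\end{theorem}

\begin{proof}
We first reduce to $n=2$, using the birational invariance of $Z^4$ for smooth projective varieties \cite[Lemma 15]{Vo07}. A quadratic form in at least five variables over $\CC(S)$ is isotropic \cite{La52}. So for $n\ge3$ the variety $X$ is birational to $S\times\PP^n$, and $Z^4(S\times\PP^n)=Z^2(S)=0$. For $n=1$, the linear system of the diagonal embeds $Q\times Q$ as a quadric surface, and $Q\times Q$ is birational to $Q\times\PP^1$. The case $n=2$ then gives $Z^4(X\times\PP^1)=0$, and $Z^4(X)$ is a direct summand of this group.

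Let $n=2$. By Proposition \ref{generic}, it suffices to treat a Hodge class $\alpha$ vanishing on some $X_U$. We may assume that $U$ is affine and that there is a finite \'etale cover $U'\to U$ with $X_U\times_UU'\cong U'\times\PP^1\times\PP^1$. The set $Y=X\setminus X_U$ is a divisor, and by \eqref{pair} the class $\alpha$ is the image of some $\gamma\in H_4(Y)$.

Let $\widetilde Y\to Y$ be a resolution. By \cite[Corollaire 8.2.8]{De74}, the sequence
$$H^2(\widetilde Y,\QQ)\longrightarrow H^4(X,\QQ)\longrightarrow H^4(X_U,\QQ)$$
is exact. Polarizable rational Hodge structures are semisimple, so $\alpha$ lifts to a Hodge class in $H^2(\widetilde Y,\QQ)$, that is, to the class of a $\QQ$-divisor. Let $w$ be the pushforward of this divisor to $Y$. By \eqref{pair},
$$\gamma-[w]=\partial\xi\quad\text{in }H_4(Y,\QQ),\qquad\text{for some }\xi\in H^3(X_U,\QQ).$$

Let $R\subset X_U$ be the image of the divisor $U'\times(\PP^1\times\PP^1\setminus\A^2)$. Then $X_U\setminus R$ has a finite \'etale cover contained in $U'\times\A^2$. As $U'$ is an affine surface, $H^3(U'\times\A^2,\QQ)=0$. So $\xi$ vanishes on this cover, and hence on $X_U\setminus R$.

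Put $\Sigma=\overline R\cup{\rm Sing}(Y)\cup{\rm Supp}(w)$. Then $Y^\circ=Y\setminus\Sigma$ is smooth and dense in $Y$, and its complement in $X\setminus\Sigma$ is $X_U\setminus R$. The map $\partial$ is the boundary map of Borel--Moore homology, so it commutes with restriction to $X\setminus\Sigma$. It follows that the image $\gamma^\circ\in H^2(Y^\circ)$ of $\gamma$ vanishes rationally, and is thus killed by some integer $m>0$.

Therefore $\gamma^\circ$ is the Bockstein of a class in $H^1(Y^\circ,\ZZ/m)$. By the Riemann existence theorem and Kummer theory, $\gamma^\circ$ is the first Chern class of an algebraic line bundle. So it vanishes after we replace $Y^\circ$ by a dense open subset. Now \eqref{pair} shows that $\gamma$ comes from $H_4(Y\setminus Y^\circ)$. Since $\dim(Y\setminus Y^\circ)\le2$, the class $\alpha$ is algebraic.
\end{proof}

\end{document}
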